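\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\eps}{\varepsilon}

\title{A Short Hardness Proof for Removing Local Extrema\\ from Imprecise Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An imprecise terrain is a triangulation with an interval of possible heights at each of its $n$ vertices. Gray, Kammer, L\"offler and Silveira proved that choosing the heights to minimize the number of local extrema is NP-hard to approximate within a factor of $O(\log\log n)$. We give a shorter proof, which also raises the factor to $n^{1-\eps}$ for every fixed $\eps>0$. It is a reduction from the planar Hamiltonian cycle problem with a single gadget of three vertices, and it uses no earlier inapproximability result. The same construction covers terrains in general position and shows that \textsc{2-Disjoint Connected Subgraphs} is NP-hard on planar graphs.
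\end{abstract}

\tableofcontents

\section{Introduction}

A landscape is often stored as a \emph{triangulated terrain}: a straight-line triangulation in the plane, with heights given at the vertices and interpolated linearly over the triangles. Measurement errors put false pits and peaks into such a model, and one would like to remove them without contradicting the data.

\subsection{Imprecision in terrains}

We work in the model of Gray \etal~\cite{gkls}. An \emph{imprecise terrain} specifies a closed interval, rather than a number, at every vertex of the triangulation. A \emph{realization} picks one height from each interval. The terrain is in \emph{general position} if no two interval ends are equal.

\subsection{Removing local extrema}

A \emph{plateau} of a realization is a maximal connected set of vertices of equal height. It is a \emph{local minimum} if none of its vertices has a lower neighbor, and a \emph{local maximum} if none has a higher neighbor. The \emph{minimizing-extrema} problem asks for a realization with the fewest local minima and maxima in total.

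Gray \etal\ showed that either kind of extremum alone can be minimized in $O(n\log n)$ time. Their main theorem, which is our subject, says that the total cannot be approximated within $O(\log\log n)$ unless $\mathrm{P}=\mathrm{NP}$, even in general position~\cite[Theorems~2 and~4]{gkls}. Their reduction from \textsc{Set Cover} routes covered and uncovered paths from a north gadget to a south gadget, through rows made of inverters and two kinds of subgadgets. It inherits its gap from the PCP-based bound of Alon, Moshkovitz and Safra~\cite{ams}. In a separate reduction, from planar 3-SAT, they prove that \textsc{2-Disjoint Connected Subgraphs} is NP-hard on planar graphs.

We know of no other proof of their main theorem, and of no stronger bound. Bauer, Lange and Wardetzky~\cite{blw} remark that NP-hardness persists when all intervals have the same length. On the graph side, Demaine \etal~\cite{dlru} prove that completing a two-coloring of a grid to two connected classes is NP-complete. Wallisch \etal~\cite{wbhk} use the planar graph result of~\cite{gkls} to derive an $n^{1-\eps}$ bound for a problem on electrical networks.

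Our proof borrows several ideas. Red, blue and white vertices, and the link between extrema and monochromatic components, come from~\cite[Section~5]{gkls}. Our gadget contains the smallest case of the inverter used there. The description of a Hamiltonian cycle by a two-coloring of the dual triangulation is classical: see Stein~\cite{stein}, and Hakimi and Schmeichel~\cite{hs}, who used it in an NP-completeness proof. Bentert \etal~\cite{bdfgk} apply the same duality in algorithms for disjoint connected subgraphs. Finally, repeating an instance is a standard way to widen a gap.

\subsection{Results}

In Section~\ref{sec:extrema} we prove that it is NP-hard to tell whether a terrain can be realized with two local extrema or needs more than $2n^{1-\eps}$. The proof is short because the optimum is $2$ in the positive case. Many copies of an instance can then share one minimum and one maximum, while in the negative case each copy contains an extremum of its own. Ordinary NP-completeness is therefore enough to produce the gap.

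Section~\ref{sec:degeneracy} extends the result to general position. In Section~\ref{sec:splitting} we observe that the hardness results of~\cite{gkls} for planar graphs follow without a second reduction.

\section{Removing all local extrema}\label{sec:extrema}

We rely on three textbook facts.
\begin{enumerate}
\item[(F1)] Deciding whether a 3-connected cubic planar graph has a Hamiltonian cycle is NP-complete~\cite{gjt}.
\item[(F2)] A set of edges of a connected plane graph forms a cycle if and only if the dual edges form a cut whose two sides are nonempty and connected~\cite[Section~4.6]{diestel}.
\item[(F3)] A simple plane triangulation with $m$ vertices can be drawn with straight edges and without crossings on an $O(m)\times O(m)$ grid, in polynomial time~\cite{fpp}.
\end{enumerate}

\subsection{Hamiltonian cycles as colorings}

Let $H$ be a 3-connected cubic plane graph, and let $T$ be its dual, with $m$ vertices. The faces of $T$ are triangles because $H$ is cubic, and $T$ is simple because $H$ has no cut of one or two edges. We draw $T$ as in (F3).

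Call a red--blue coloring of the vertices of $T$ \emph{good} if each color induces a connected subgraph and every face, including the outer one, has corners of both colors.

\begin{lemma}\label{lem:dual}
The graph $H$ has a Hamiltonian cycle if and only if $T$ has a good coloring.
\end{lemma}

\begin{proof}
By (F2), the cycles of $H$ correspond to the colorings of $T$ with two nonempty connected color classes, the cycle being dual to the set of red--blue edges. The cycle visits a vertex of $H$ exactly when the corresponding face of $T$ has a red--blue edge.
\end{proof}

\subsection{Hardness of approximation}

Given an integer $k\ge 3$, we build a triangulation $G$ in two steps, shown in Figure~\ref{fig:construction}.

\paragraph{The copies.}
Take a rhombus with north corner $N$ and south corner $S$. Subdivide its west--east diagonal evenly into a path $u_1,v_1,\dots,u_k,v_k$, and join every vertex of this path to both $N$ and $S$. Fill each triangle $\Delta_i=Nu_iv_i$ with an affine copy $T_i$ of $T$ whose outer triangle is $\Delta_i$. The same outer vertex of $T$ is mapped to $N$ in every copy.

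\paragraph{The gadget.}
In each bounded face of each $T_i$, name the corners $x,y,z$ in any order and insert three vertices: first $w$ in the triangle $xyz$, then $r$ in $wxz$ and $b$ in $wyz$. Each is placed at the centroid of its triangle and joined to the three corners of that triangle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\small}]
\coordinate (N) at (0,2);
\coordinate (S) at (0,-1.5);
\foreach \i/\a/\c in {1/-3.5/-2.1,2/-0.7/0.7,3/2.1/3.5}{
  \fill[black!12] (N)--(\a,0)--(\c,0)--cycle;
  \draw (N)--(\a,0)--(S) (N)--(\c,0)--(S);}
\draw (-3.5,0)--(3.5,0);
\foreach \i/\a/\c in {1/-3.5/-2.1,2/-0.7/0.7,3/2.1/3.5}{
  \node[vx] at (\a,0) {$u_{\i}$};
  \node[vx] at (\c,0) {$v_{\i}$};}
\node at (-2,0.55) {$T_1$};
\node at (0,0.55) {$T_2$};
\node at (2,0.55) {$T_3$};
\node[vx] at (N) {$N$};
\node[vx] at (S) {$S$};
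\node at (0,-2.2) {(a)};
\begin{scope}[xshift=7.2cm]
\node[vx] (x) at (-2.4,-1.4) {$x$};
\node[vx] (y) at (2.4,-1.4) {$y$};
\node[vx] (z) at (0,2) {$z$};
\node[vx] (w) at (0,-0.27) {$w$};
\node[vx,fill=red!35] (r) at (-0.8,0.11) {$r$};
\node[vx,fill=blue!25] (b) at (0.8,0.11) {$b$};
\draw (x)--(y)--(z)--(x) (w)--(x) (w)--(y) (w)--(z)
      (r)--(w) (r)--(x) (r)--(z) (b)--(w) (b)--(y) (b)--(z);
\node at (0,-2.2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The copies of $T$, for $k=3$. (b) The gadget in a face $xyz$.}
\label{fig:construction}
\end{figure}

\medskip
The vertices $r$ are \emph{red} and have fixed height $1$. The vertices $b$ are \emph{blue} and have fixed height $-1$. All other vertices are \emph{white} and have the interval $[-1,1]$. This completes the imprecise terrain. Since $T$ has $2m-5$ bounded faces, $G$ has $n=2+k(m-1)+3k(2m-5)$ vertices, so
\begin{equation}\label{eq:size}
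k\le n\le 7km .
\end{equation}

A \emph{coloring} of $G$ turns each white vertex red or blue. Its \emph{components} are the connected components of the two subgraphs induced by the colors.

\begin{lemma}\label{lem:yes}
If $T$ has a good coloring, then $G$ has a coloring with one red and one blue component.
\end{lemma}

\begin{proof}
Use the same good coloring in every $T_i$, and give $S$ the color opposite to that of $N$. In each $T_i$, one color class contains $N$. The other contains $u_i$ or $v_i$, because the outer face has both colors, and so it is adjacent to $S$. Thus both colors are connected so far.

In each gadget, give $w$ the color opposite to that of $z$. The face $xyz$ has both colors, so $w$ has a neighbor of its own color among $x$ and $y$. Finally, $r$ and $b$ are each adjacent to both $w$ and $z$, and hence to a vertex of their own color.
\end{proof}

\begin{lemma}\label{lem:no}
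If $G$ has a coloring with fewer than $k$ components, then $T$ has a good coloring.
\end{lemma}

\begin{proof}
The $k$ triangles $\Delta_i$ have disjoint interiors, so for some $i$ no component lies entirely in the interior of $\Delta_i$. The only vertices on the boundary of $\Delta_i$ are its corners. Hence every vertex in $\Delta_i$ has a monochromatic path, within $\Delta_i$, to a corner of $\Delta_i$. We show that the coloring of $T_i$ is good.

Consider any bounded face of $T_i$. The paths from its vertices $r$ and $b$ both meet a corner of this face, and both end at a corner of $\Delta_i$. So this face and the outer face each have corners of both colors.

Now start at a vertex of $T_i$ and take a shortest such path. It visits no gadget, since it would enter and leave the gadget through two corners of a face, and these are adjacent. So the path lies in $T_i$. As the corners of $\Delta_i$ are pairwise adjacent, both color classes of $T_i$ are connected.
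\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1)$, it is NP-hard to distinguish $n$-vertex imprecise terrains that have a realization with two local extrema from those in which every realization has more than $2n^{1-\eps}$. Hence, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates minimizing-extrema within a factor of $n^{1-\eps}$, and in particular none achieves $O(\log\log n)$.
\end{theorem}

\begin{proof}
Given an instance $H$ of (F1), build the terrain with $k=(15m)^{\lceil 1/\eps\rceil}$. This takes polynomial time, and \eqref{eq:size} gives
\[
2n^{1-\eps}\le \frac{14km}{k^{\eps}}\le\frac{14k}{15}<k .
\]

Suppose $H$ is Hamiltonian. Take the coloring given by Lemmas~\ref{lem:dual} and~\ref{lem:yes}, and put its red vertices at height $1$ and its blue vertices at height $-1$. This realization has two plateaus, one maximum and one minimum.

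Suppose $H$ is not Hamiltonian, and consider any realization. Color a vertex red if its height is positive and blue otherwise. This is a coloring of $G$, so by Lemmas~\ref{lem:dual} and~\ref{lem:no} it has at least $k$ components. Every blue vertex is lower than every red vertex. Therefore a highest plateau of a red component is a local maximum, and a lowest plateau of a blue component is a local minimum. The realization thus has at least $k>2n^{1-\eps}$ local extrema.
\end{proof}

\section{Height degeneracy}\label{sec:degeneracy}

The proof of Theorem~\ref{thm:main} uses only three properties of the intervals. A red interval contains $1$ and only positive numbers, a blue interval contains $-1$ and only negative numbers, and a white interval contains both $1$ and $-1$.

Number the vertices $1,\dots,n$, and widen the $j$th interval by $j/(2n)$ at each end. The three properties are preserved. Both ends of the $j$th interval now have distance exactly $j/(2n)$ from the set $\{-1,1\}$, and they differ from each other, so all $2n$ ends are distinct. Alternatively, we may use $[1,3]$ for red, $[-3,-1]$ for blue and $[-1,1]$ for white. These two choices prove the following.

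\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} holds for terrains in general position. It also holds for terrains whose intervals all have the same length.
\end{theorem}

\section{Relation to splitting graphs}\label{sec:splitting}

Gray \etal\ also consider a planar graph with red, blue and white vertices, in which any of the white vertices may be turned red or blue. \textsc{Planar 2-Disjoint Connected Subgraphs} (\textsc{P2-Con}) asks whether both colors can be made connected. Its optimization version, \textsc{P2-MaxCon}, asks for the fewest red and blue components in total.

Our graph $G$ is connected, so nothing is gained by leaving vertices white: we can repeatedly give a white vertex the color of a red or blue neighbor without adding a component. By Lemmas~\ref{lem:dual}--\ref{lem:no}, the optimum for $G$ is $2$ if $H$ is Hamiltonian and at least $k$ otherwise. Taking $k=3$, or $k$ as in Theorem~\ref{thm:main}, we recover and strengthen \cite[Theorems~5 and~6]{gkls}.

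\begin{corollary}
\textsc{P2-Con} is NP-hard. For every fixed $\eps\in(0,1)$, \textsc{P2-MaxCon} is NP-hard to approximate within a factor of $n^{1-\eps}$.
\end{corollary}

\section{Discussion}

One reduction from planar Hamiltonicity accounts for the hardness of minimizing extrema and of both graph problems. The exponent in Theorem~\ref{thm:main} is the best possible, since every realization has at most $n$ plateaus and is therefore an $n$-approximation.

The construction uses vertices of high degree, notably $N$ and $S$, and very thin triangles. It would be interesting to determine the best approximation factor for terrains closer to measured data, such as those on a regular triangular grid.

\begin{thebibliography}{99}
\small

\bibitem{ams}
N.~Alon, D.~Moshkovitz, and S.~Safra.
Algorithmic construction of sets for $k$-restrictions.
\emph{ACM Transactions on Algorithms}, 2(2):153--177, 2006.

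\bibitem{blw}
U.~Bauer, C.~Lange, and M.~Wardetzky.
Optimal topological simplification of discrete functions on surfaces.
\emph{Discrete \& Computational Geometry}, 47(2):347--377, 2012.

\bibitem{bdfgk}
M.~Bentert, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and T.~Korhonen.
Two-sets cut-uncut on planar graphs.
arXiv:2305.01314, 2023.

\bibitem{dlru}
E.~D. Demaine, J.~Lynch, M.~Rudoy, and Y.~Uno.
Yin-Yang puzzles are NP-complete.
arXiv:2106.15585, 2021.

\bibitem{diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{fpp}
H.~de Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10(1):41--51, 1990.

\bibitem{gjt}
M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\emph{SIAM Journal on Computing}, 5(4):704--714, 1976.

\bibitem{gkls}
C.~Gray, F.~Kammer, M.~L\"offler, and R.~I. Silveira.
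Removing local extrema from imprecise terrains.
\emph{Computational Geometry: Theory and Applications}, 45(7):334--349, 2012.
Section and theorem numbers refer to arXiv:1002.2580.

\bibitem{hs}
S.~L. Hakimi and E.~F. Schmeichel.
A note on the vertex arboricity of a graph.
\emph{SIAM Journal on Discrete Mathematics}, 2(1):64--67, 1989.

\bibitem{stein}
S.~K. Stein.
$B$-sets and planar maps.
\emph{Pacific Journal of Mathematics}, 37(1):217--224, 1971.

\bibitem{wbhk}
C.~Wallisch, A.~Benigni, C.~Hartmann, and L.~Kellerhals.
Approximability of electrical distribution network reconfiguration for general graphs.
arXiv:2607.07600, 2026.

\end{thebibliography}

\end{document}
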